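\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Naud\'e's problems and the pentagonal series, derived from a single
relation\footnote{December 2026. The memoir discussed is L. Euler,
{\em Observationes analyticae variae de combinationibus} (E158), Comment. Acad.
Sci. Petropol. \textbf{13} (1751), 64--93, translated by J. Bell as
{\em Various analytic observations on combinations}. We write $q$ for Euler's
$n$.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

1. Let $q$ and $z$ be indeterminates, and consider the product
\[
S(z)=(1-qz)(1-q^2z)(1-q^3z)\cdots.
\]
Following Euler, write $m^{(\mu)i}$ for the number of partitions of $m$ into
$\mu$ unequal positive parts, and $m^{(\mu)}$ for the number when equal parts
are allowed. The coefficient of $q^mz^\mu$ is then $(-1)^\mu m^{(\mu)i}$ in
$S(z)$, and $m^{(\mu)}$ in $1/S(z)$.

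2. Euler's memoir leads up to three problems:

{\em To determine the numbers $m^{(\mu)i}$; to determine the numbers
$m^{(\mu)}$; and to expand $S(1)=(1-q)(1-q^2)(1-q^3)\cdots$ in powers of $q$.}

He solves the first two, which came from Naud\'e. His answer to the third, the
pentagonal number theorem, is stated there without proof. We shall obtain all
three answers from one relation, whose verification takes a line. It shows that
$S(z)$ is an eigenvector of a matrix of monomials. The entries of this
eigenvector solve Naud\'e's problems, and the eigenvalue, computed by a trace,
is the pentagonal series.

The simplification lies in the third problem and in having one argument for all
three. For Naud\'e's problems taken alone, the classical proofs already take a
line or two, and I do not claim to improve on them. Earlier proofs, and in
particular Umeda's use of traces, are discussed in \S 10.

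3. It is enough to prove our identities modulo $q^{N+1}$ for every $N\ge1$. We
therefore take coefficients in the ring $\mathbb{Z}[q]/(q^{N+1})$, where $1-q^k$
is invertible for each $k\ge1$. Let $V$ consist of the polynomials in $z$ of
degree at most $N$ over this ring, and let $W$ consist of those members of $V$
with no constant term. Only $N$ factors of $S$ differ from $1$, so $S$ lies in
$V$. Since $S(0)=1$, the polynomials
\[
S,\ z,\ z^2,\ \ldots,\ z^N
\]
form a basis of $V$.

4. Now put
\[
\Delta f=f(z)-(1-qz)f(qz),
\]
so that $\Delta S=0$. We have
\[
\Delta z^k=(1-q^k)z^k+q^{k+1}z^{k+1},
\]
and the last term vanishes when $k=N$. Thus $\Delta$ maps $V$ into $W$. Its
matrix on $z,\ldots,z^N$ is triangular with invertible diagonal entries, so
\[
\Delta z,\ \Delta z^2,\ \ldots,\ \Delta z^N
\]
form a basis of $W$. In particular, $\Delta f=0$ only when $f=f(0)S$.

5. The operation $\Delta$ acts in nearly the same way on the coefficients of
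$f=\sum a_kz^k$ and on its values at the powers of $q$. Indeed, for
$1\le k\le N$,
\begin{eqnarray*}
\textrm{the coefficient of $z^k$ in $\Delta f$}&=&(1-q^k)a_k+q^ka_{k-1},\\
-(\Delta f)(q^{k-1})&=&(1-q^k)f(q^k)-f(q^{k-1}).
\end{eqnarray*}
The only discrepancy is a factor $-q^k$. It is absorbed by the weights
\[
t_k=(-1)^kq^{k(k+1)/2},\qquad\textrm{which satisfy}\qquad t_k=-q^kt_{k-1}.
\]
So we turn values into coefficients, defining linear maps $K$ on $V$ and $L$ on
$W$ by
\[
Kf=\sum_{k=0}^N t_k\,f(q^k)\,z^k,\qquad
Lg=-\sum_{k=1}^N t_k\,g(q^{k-1})\,z^k.
\]
The coefficient of $z^k$ in $\Delta Kf$ is
\[
(1-q^k)t_kf(q^k)+q^kt_{k-1}f(q^{k-1})=-t_k\,(\Delta f)(q^{k-1}),
\]
and this proves the relation on which everything depends:
\begin{equation}\label{main}
\Delta K=L\Delta.
\end{equation}
It gives $\Delta KS=0$. The constant term of $KS$ is $S(1)$, so by \S 4
\begin{equation}\label{eigen}
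KS=S(1)\,S.
\end{equation}

6. Take $N\ge\mu$ and compare the coefficients of $z^\mu$ in (\ref{eigen}). The
coefficient in $S$ is found to be $t_\mu S(q^\mu)/S(1)$. Since
$S(1)=(1-q)\cdots(1-q^\mu)S(q^\mu)$ and $N$ is arbitrary, we have the answer to
Naud\'e's first problem:
\begin{equation}\label{first}
\sum_m m^{(\mu)i}q^m=\frac{q^{\mu(\mu+1)/2}}{(1-q)(1-q^2)\cdots(1-q^\mu)}.
\end{equation}

The second reduces to the first in the familiar way. List $\mu$ positive parts
in nondecreasing order and add $0,1,\ldots,\mu-1$ to them respectively. They
become unequal, and each set of $\mu$ unequal positive parts arises exactly
once. Hence $m^{(\mu)}=\big(m+\frac{\mu(\mu-1)}2\big)^{(\mu)i}$, that is,
\begin{equation}\label{second}
\sum_m m^{(\mu)}q^m=\frac{q^{\mu}}{(1-q)(1-q^2)\cdots(1-q^\mu)}.
\end{equation}

7. Multiplying (\ref{first}) and (\ref{second}) by $1-q^\mu$ gives Euler's two
rules of computation,
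\[
(m+\mu)^{(\mu)i}=m^{(\mu)i}+m^{(\mu-1)i},\qquad
m^{(\mu)}=(m-\mu)^{(\mu)}+(m-1)^{(\mu-1)}.
\]
The same formulas show that $m^{(\mu)i}$ and $m^{(\mu)}$ count the partitions of
$m-\frac{\mu(\mu+1)}2$ and of $m-\mu$, respectively, into parts not exceeding
$\mu$. For Naud\'e's example, $m=50$ and $\mu=7$, we need the partitions of $22$
and of $43$ into parts not exceeding $7$. There are $522$ and $8946$ of them.

8. The third problem asks for the eigenvalue in (\ref{eigen}). Write
\[
Kz^k=c_kS+\sum_{j=1}^N b_{jk}z^j\qquad(1\le k\le N).
\]
Applying $\Delta$ and using (\ref{main}), we get
$L\Delta z^k=\sum_j b_{jk}\Delta z^j$. So $B=(b_{jk})$ is the matrix of $L$ in
the basis of \S 4, while the matrix of $K$ in the basis of \S 3 is
\begin{equation}\label{block}
\begin{pmatrix}S(1)&c\\0&B\end{pmatrix}.
\end{equation}
Over any commutative ring the trace is independent of the basis. Therefore
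\[
S(1)=\tr K-\tr L.
\]
Now compute both traces in the basis of powers of $z$. The coefficient of $z^k$
is $t_kq^{k^2}$ in $Kz^k$, and $-t_kq^{k(k-1)}$ in $Lz^k$. Since $N$ is
arbitrary, this proves the pentagonal number theorem:
\[
(1-q)(1-q^2)(1-q^3)\cdots
=\sum_{k\ge0}(-1)^kq^{k(3k+1)/2}+\sum_{k\ge1}(-1)^kq^{k(3k-1)/2}.
\]
This identity and those of \S 6 hold as formal power series. They also hold for
complex $|q|<1$, where both sides converge absolutely.

9. For illustration, the two matrices begin
\[
K=\begin{pmatrix}
\mathbf{1}&1&1&1\\
-q&\boldsymbol{-q^2}&-q^3&-q^4\\
q^3&q^5&\boldsymbol{q^7}&q^9\\
-q^6&-q^9&-q^{12}&\boldsymbol{-q^{15}}
\end{pmatrix},\qquad
L=\begin{pmatrix}
\boldsymbol{q}&q&q\\
-q^4&\boldsymbol{-q^5}&-q^6\\
q^8&q^{10}&\boldsymbol{q^{12}}
\end{pmatrix}.
\]
Subtracting the second diagonal from the first gives
\[
1-q-q^2+q^5+q^7-q^{12}-q^{15}+\cdots.
\]
Thus each of the two families of pentagonal numbers occupies one diagonal.

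10. The equation $\Delta S=0$ is Euler's, from \S 21 of the memoir. The proof of
the pentagonal theorem which he found in 1750 runs by a recursion through a
sequence of auxiliary infinite series.\footnote{See J. Bell, {\em Euler and the
pentagonal number theorem}, arXiv:math/0510054. A probabilistic version is given
by S. Chern, S\'em. Lothar. Combin. \textbf{92} (2025), B92c.}
Franklin constructs an involution on partitions and determines where it
fails.\footnote{F. Franklin, C. R. Acad. Sci. Paris \textbf{92} (1881),
448--450.}
Sylvester dissects a partition at its Durfee square, separates two cases, and
applies (\ref{first}).\footnote{J. J. Sylvester, {\em A constructive theory of
partitions}, Amer. J. Math. \textbf{5} (1882), 251--330.}
Shanks introduces the finite sum
\[
\sum_{k=0}^n t_kq^{nk}(1-q^{k+1})\cdots(1-q^n),
\]
whose terms contain the entries $t_kq^{nk}$ of our $K$, and evaluates it by
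induction.\footnote{D. Shanks, {\em A short proof of an identity of Euler},
Proc. Amer. Math. Soc. \textbf{2} (1951), 747--749.}
One may also pass from Euler's formulas to Jacobi's triple product and then
specialize.\footnote{G. E. Andrews, Proc. Amer. Math. Soc. \textbf{16} (1965),
333--334; J.-M. Zhu, {\em A semi-finite proof of Jacobi's triple product
identity}, arXiv:2106.16156.}

The closest work is that of Umeda, who has priority for regarding the theorem as
an identity between traces.\footnote{T. Umeda, {\em The pentagonal number
theorem as a trace identity} (in Japanese), RIMS K\^oky\^uroku \textbf{1497}
(2006), 88--102. I have seen only the opening of this paper. My description
rests on that, and I cannot exclude a larger overlap.}
He explains Euler's proof by traces of infinite matrices, in connection with the
failure of the associative law for such matrices, and obtains an extension of
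the theorem. In the argument above the matrices are finite, and the product
appears as an ordinary eigenvalue whose eigenvector solves Naud\'e's problems.
The step in \S 8 is the standard additivity of the trace.

The proof in \S\S 3--5 and 8 is simpler in the following sense. It has no
auxiliary sum to guess and evaluate, no induction, no involution and no division
into cases. It assumes no earlier identity, not even (\ref{first}), and the
operators are dictated by the two displayed lines that open \S 5. Its cost is
the invariance of the trace. The proofs of Sylvester and Shanks avoid that cost
and are about as short on the page, so my claim concerns the number of devices
needed, not the number of lines.

11. Finally, the same matrices expand every power of the product. Raising
(\ref{block}) to the power $r\ge1$ gives $S(1)^r=\tr K^r-\tr L^r$. In row $j$
and column $k$, the entry of $K$ is $t_jq^{jk}$. The entry of $L$ is
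$-t_jq^{(j-1)k}$, and $t_kq^{-k}=t_{-k}$ when the formula for $t_k$ is extended
to negative indices. Changing the signs of the indices in $\tr L^r$, we obtain
\[
S(1)^r=\Bigg(\sum_{k_1,\ldots,k_r\ge0}-\,(-1)^r\!\!\sum_{k_1,\ldots,k_r<0}\Bigg)
t_{k_1}\cdots t_{k_r}\,q^{k_1k_2+k_2k_3+\cdots+k_rk_1}.
\]
The exponent of $q$ in each term is at least $\max|k_i|$, so the terms omitted
for a given $N$ vanish modulo $q^{N+1}$.

For $r=1$ the cyclic sum in the exponent is $k_1^2$, and we return to \S 8. For
$r=2$ it is $2k_1k_2$, and we have a form of the known identity of Rogers and
Hecke for the square of the product. For $r=3$ the general term is simply
$t_{k_1+k_2+k_3}$. Given $s\ge0$, there are $\binom{s+2}2$ nonnegative triples
with sum $s$, and $\binom s2$ negative triples with sum $-s-1$. Since
$t_{-s-1}=-t_s$ and $\binom{s+2}2-\binom s2=2s+1$, we recover Jacobi's identity
\[
(1-q)^3(1-q^2)^3(1-q^3)^3\cdots=\sum_{s\ge0}(-1)^s(2s+1)\,q^{s(s+1)/2}.
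\]

\end{document}
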